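# Trapped modes and resonances of an elastic plate with non-zero Poisson ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Förster proved that a local softening of a free elastic plate with Poisson ratio $\nu=0$ creates infinitely many embedded eigenvalues, which accumulate at a threshold $\Lambda$. His proof rests on a symmetry that exists only for $\nu=0$. We determine what happens for every $0\le\nu\le0.45$. A softening of any shape and strength creates infinitely many asymptotically real resonances $z_k\to\Lambda$. We find the two-term asymptotics of $\ln|\Lambda-z_k|$, in which the second term is given by the logarithmic capacity of the defect. For $\nu=0$ this solves the problem left open by Förster. For $\nu>0$ and a soft inclusion with a sharp edge, only finitely many $z_k$ are eigenvalues. Nevertheless, for each such $\nu$ there are arbitrarily small smooth perturbations of Young's modulus with infinitely many embedded eigenvalues accumulating at $\Lambda$.

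## 1. Introduction

Let $G=\mathbb R^2\times J$, where $J=(-\ell,\ell)$ and $\ell=\pi/2$. Points of $G$ are written $(x,t)$. The density and the unperturbed shear modulus are $1$, and $\lambda=2\nu/(1-2\nu)$. Let $\epsilon(u)$ be the strain, and let $Qu$ be the square root of the elasticity tensor applied to $\epsilon(u)$, so that
$$|Qu|^2=2|\epsilon(u)|^2+\lambda|\operatorname{div}u|^2 .$$
Let $f$ be real, compactly supported and even in $t$, with $\|f\|_\infty<1$. We study the operator $A_f$ of the form
$$\int_G(1-f)|Qu|^2,\qquad u\in H^1(G;\mathbb C^3),$$
on *symmetric* displacements: $u_1,u_2$ are even in $t$ and $u_3$ is odd. It describes a traction-free plate whose Young's modulus is multiplied by $1-f$. Its essential spectrum is $[0,\infty)$, so all eigenvalues (trapped modes) are embedded.

### Previous results

For $\nu=0$ and $f=f(x)$, the in-plane displacements independent of $t$ form a reducing subspace. This symmetry goes back to Roitberg, Vassiliev and Weidl [14]. On the orthogonal complement the spectrum of $A_0$ begins at $\Lambda\approx1.8878$, and this minimum is attained on a circle $|\xi|=\varkappa_0\approx0.6321$ of wave vectors [4, 5].

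Using the method of [10], Förster [4] proved that a softening produces infinitely many eigenvalues $z_k\uparrow\Lambda$, with
$$\ln(\Lambda-z_k)=-2k\ln k+o(k\ln k).$$
He posed the problem of finding the second term, as Filonov and Pushnitski [3] had done for the Pauli operator. Holes and cracks were treated later in [6, 8, 9].

All these works assume $\nu=0$. Hänel and Weidl [9] remark that for $\nu\ne0$ the eigenvalues will in general turn into resonances, and leave that case untreated. The threshold itself persists: it is the zero-group-velocity point of the $S_1$ Lamb mode, which is observed experimentally and found numerically for $\nu$ up to about $0.45$ [12]. I know of no rigorous result on spectral accumulation at this threshold for $\nu\neq0$.

### New results

Throughout, $0\le\nu\le0.45$. Section 2 constructs the threshold $\Lambda=\Lambda(\nu)$ and its wave number $\varkappa_0=\varkappa_0(\nu)$.

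Write $z=\Lambda-\zeta^2$. The localized resolvent continues meromorphically from the quadrant $\operatorname{Re}\zeta>0>\operatorname{Im}\zeta$, where $\operatorname{Im}z>0$, to a punctured disc about $\zeta=0$. Its poles are the *resonances*. Those with $\zeta>0$ are exactly the eigenvalues just below $\Lambda$. Details are in Section 3.

Call $f$ a *softening of $\Omega$* if:

- $\Omega\subset\mathbb R^2$ is non-empty, bounded and open, with finitely many components;
- $f\ge0$, and $f=0$ outside $\Omega\times J$;
- $\int_Jf(x,t)\,dt$ has a positive lower bound on each compact subset of $\Omega$.

No smallness, rotational symmetry or boundary regularity is assumed. We write $\operatorname{Cap}$ for logarithmic capacity.

**Theorem 1.** *Let $0\le\nu\le0.45$ and let $f$ be a softening of $\Omega$. Then $A_f$ has infinitely many resonances $z_k=\Lambda-\zeta_k^2$ near $\Lambda$. Listed with multiplicity by decreasing $|\zeta_k|$, they satisfy*
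$$\ln|\Lambda-z_k|=-2k\ln k+2k\ln\big(e\,\varkappa_0\operatorname{Cap}\overline\Omega\big)+o(k).\tag{1.1}$$
*Moreover $\arg\zeta_k\to0$. In particular $\operatorname{Re}z_k<\Lambda$ for large $k$, and $\operatorname{Im}z_k=o(\Lambda-\operatorname{Re}z_k)$.*

Thus the resonances determine the capacity of the defect.

**Corollary** (Förster's problem). *If $\nu=0$ and $f=f(x)$ is a softening of $\Omega$, then all but finitely many $z_k$ are eigenvalues, and the eigenvalues found in [4] satisfy (1.1).*

For positive Poisson ratio the conclusion of Förster's existence theorem fails.

**Theorem 2.** *Let $0<\nu\le0.45$. Let $\Omega$ be a bounded simply connected Lipschitz domain, and let $f$ be a softening of $\Omega$ with $f\ge c>0$ on $\Omega\times J$. Then the eigenvalues of $A_f$ do not accumulate at $\Lambda$, and $\operatorname{Im}z_k<0$ for all large $k$.*

It can be restored by tuning the modulus, with no constraint on the sign of $f$.

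**Theorem 3.** *Let $0<\nu\le0.45$, $\varepsilon>0$ and $m\in\mathbb N$. There are numbers $\delta_i>0$, $i\in\mathbb N$, with the following property. For every sequence $0<\zeta_i\le\delta_i$ there is a real radial $f=f(|x|)\in C_c^\infty(\{|x|<\varepsilon\})$ with $\|f\|_{C^m}\le\varepsilon$ such that every $\Lambda-\zeta_i^2$ is an eigenvalue of $A_f$.*

These eigenvalues are not protected by rotational or reflection symmetry. Each lies in a symmetry class with two open radiation channels.

**Methods and credit.** The reduction to the circle $|\xi|=\varkappa_0$ follows [4, 10]. The use of Chebyshev polynomials comes from [3]. Here they have to be adapted to solutions of the Helmholtz equation, for which the leading term with radial weights was studied in [15].

Bony, Bruneau and Raikov [1] developed a theory of resonances accumulating at a threshold. It gives the leading term of the counting function under a generic invertibility condition. Section 5 obtains two terms and needs no such condition.

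Tuning a perturbation to keep one eigenvalue embedded is an idea developed by Nazarov; see [2, 11]. Theorem 3 solves infinitely many such conditions at once.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The threshold

The Fourier transform in $x$ decomposes $A_0$ into operators $A(\xi)$ on $J$. Their spectra are discrete and depend only on $s=|\xi|^2$. By Korn's inequality the lowest eigenvalue tends to infinity with $s$. Put
$$c_L^2=\lambda+2\in[2,11],\qquad z_*=\min(4,c_L^2).$$
The eigenvalues of $A(0)$ are $4j^2$ and $c_L^2(2j+1)^2$, $j\ge0$, so none lies in $(0,z_*)$.

**Proposition 2.1.** *There are $\Lambda\in(1,z_*)$ and $0<\varkappa_0<\varkappa_1<\varkappa_2=\sqrt\Lambda$ such that $\Lambda$ is an eigenvalue of $A(\xi)$ exactly when $|\xi|\in\{\varkappa_0,\varkappa_1,\varkappa_2\}$. It is then simple, and the analytic branches $\Lambda_j(|\xi|)$ through it satisfy*
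$$\Lambda_0'(\varkappa_0)=0<\Lambda_0''(\varkappa_0),\qquad \Lambda_1'(\varkappa_1)\ne0,\qquad\Lambda_2'(\varkappa_2)\ne0 .$$

*Proof.* Let $s>0$, $0<z<z_*$ and $h=e^{i\xi\cdot x}$. The shear-horizontal eigenvalues are $s+4j^2$, $j\ge0$. Below $z_*$ they give only the branch $z=s$, with mode $(\nabla^\perp h,0)$.

The other modes (Lamb modes) have the form $(a(t)\nabla h,b(t)h)$. Set
$$y=z/c_L^2,\qquad p^2=y-s<1,\qquad q^2=z-s<4,\qquad\sigma=s-z/2 .$$
The symmetric solutions of the differential equation are
$$a=\alpha\cos pt+\beta\cos qt,\qquad b=-\alpha p\sin pt+\beta s\,q^{-1}\sin qt .$$
The boundary conditions are
$$\sigma\alpha\cos p\ell+s\beta\cos q\ell=0,\qquad \alpha p\sin p\ell=\sigma\beta q^{-1}\sin q\ell.\tag{2.1}$$
The matrix of this system never vanishes, since $\sigma=p=0$ and $q^2=1$ would give $y=1$. So the Lamb eigenvalues are simple. They solve the Rayleigh–Lamb equation
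$$D:=s\,(-p\tan p\ell)(q\cot q\ell)-\sigma^2=0 .$$

Put $s_1=y$, $s_2=z-1$ and $\delta=1-y\in(0,1)$, so that $s_1+s_2=z-\delta$. For $\tau>-4$ let
$$U(\tau)=\frac{\tau+1}{\sqrt\tau\coth(\ell\sqrt\tau)}>0 .$$
The product formulas for $\sinh$ and $\cosh$ give
$$\psi(\tau):=\frac{U'(\tau)}{U(\tau)}=\sum_{j\ge2}\frac{(-1)^j}{\tau+j^2}=\sum_{j\ge1}\int_{(2j)^2}^{(2j+1)^2}\frac{du}{(\tau+u)^2}.$$
With $R=U(s-y)/U(s-z)>1$ we have
$$D+\sigma^2=\frac{sR}{s+\delta}(s-s_1)(s-s_2).$$
For $\sigma\neq0$ let $F=1+D/\sigma^2$. Primes now denote $s$-derivatives. With $E=\psi(s-z)-\psi(s-y)$,
$$(\ln F)'=\frac1s-\frac1{s+\delta}-E+\frac1{s-s_1}+\frac1{s-s_2}-\frac2\sigma.\tag{2.2}$$
Let $m=s-z+4$. The series for $\psi$, together with $\psi(s-y)\le\psi(-1)=1/4$, and the integral formula give
$$\frac1m-\frac1{m+5}-\frac14\le E<\frac1m,\qquad 0<E\le\frac2m\ln R,\qquad -E'\le\min\Big(\frac1{m^2},\frac{3E}m\Big).\tag{2.3}$$
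A root of $D$ satisfies either $s\ge\max(s_1,s_2)$ or $s<\min(s_1,s_2)$. Call it *slow* or *fast* accordingly.

*Step 1: there is exactly one slow root, it is simple, and it is less than $z$.* We show that $D'>0$ at every slow root.

If $\sigma=0$, then $D'=sR\delta/(s+\delta)>0$. If $\sigma<0$, then (2.2) is positive because $E<1/m<1/(s-s_2)$. If $\sigma>0$, put
$$\gamma=\frac{(2\sigma+\delta)s}{\sigma^2(s+\delta)}.$$
Using $F=1$, we rewrite (2.2) as
$$(\ln F)'=\frac{\delta(s-\sigma)^2}{s\sigma^2(s+\delta)}+\gamma(R-1)-E .$$
This is positive by (2.3), because $\gamma\ge2/(\sigma+1)\ge2/m$. Hence there is at most one slow root.

At $s=\max(s_1,s_2)$ we have $D\le0$. At $s=z$ we have
$$D=\frac{2z}\pi\Big(T(z-y)-\frac{\pi z}8\Big),\qquad T(\tau)=\sqrt\tau\tanh(\ell\sqrt\tau).$$
This is positive. Indeed $z-y\ge\max(z/2,z-1)$, the function $T$ is increasing and concave, and $T(0)=0$, $T(1)>\pi/4$, $T(3)>\pi/2$.

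*Step 2: for $z>1$, $F$ has exactly one critical point in $(0,\min(s_1,s_2))$, and $F''<0$ there.* On this interval $F$ is positive, and it tends to $0$ at both ends. So it suffices to show that $(\ln F)''<0$ at each critical point.

Since $(s_1+s_2)/2<z/2$, convexity shows that
$$H=\frac1{s_1-s}+\frac1{s_2-s}-\frac2{z/2-s}$$
satisfies $H>0$ and $H'>0$. At a critical point, $1/s-1/(s+\delta)=E+H$. As $s+\delta<1$, it follows that
$$(\ln F)''=-\Big(\frac1s+\frac1{s+\delta}\Big)(E+H)-E'-H'<-\Big(1+\frac1s\Big)E-E'.$$
Note that $s<\min(1,m)$. If $m\ge3/2$, then $-E'\le2E$ and we are done. Otherwise it suffices to have $m^2(1+1/s)E\ge1$. By (2.3), the left side is at least $(1+m)(1-0.45m)\ge1$ for $m\le1$, and at least $2m(1-5m/12)\ge1$ for $1\le m\le3/2$.

*Step 3: the threshold.* The maximum $F_{\max}(z)$ found in Step 2 is continuous in $z$ and tends to $0$ as $z\downarrow1$. On the other hand,
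$$\lim_{s\downarrow0}F(z_*,s)=\begin{cases}\dfrac{16}{\pi c_L^3}\tan\dfrac{\pi(c_L-1)}2,&c_L<2,\\[2mm] \infty,&c_L=2,\\[1mm] \dfrac8{\pi c_L}\tan\dfrac\pi{c_L},&c_L>2.\end{cases}$$
The first value exceeds $8(c_L-1)/c_L^3\ge1$. The last decreases with $c_L$, and at $c_L^2=11$ it exceeds $1$ by the inequality $\tan u/u>1+u^2/3+2u^4/15$. So $F_{\max}>1$ near $z_*$.

Define $\Lambda$ as the smallest $z$ with $F_{\max}(z)=1$. At $z=\Lambda$ there is exactly one fast root $\varkappa_0^2$, and for $z<\Lambda$ there is none. The eigenvalue branch $z(s)$ through this root therefore has a minimum there. Differentiating $F(z(s),s)=1$ twice gives $F''+z''\partial_zF=0$, so $z''\ne0$.

Let $\varkappa_1^2$ be the slow root. Since $D'\ne0$ there, its branch has non-zero slope. ∎

For $\nu=0$ the branches $z=s$ and $z=2s$ (the slow root) make up the $t$-independent subspace. So $\Lambda$ and $\varkappa_0$ are then the numbers of [4].

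For a solution $h$ of $(\Delta+\varkappa_j^2)h=0$, write
$$w^j[h]=(a_j\nabla h,\,b_jh)\quad(j=0,1),\qquad w^2[h]=(\nabla^\perp h,0),$$
where $a_j,b_j$ are the real profiles at $z=\Lambda$. For $j=1,2$ and real $z$ near $\Lambda$ we have analogous $\varkappa_j(z)$ and $w^j_z$, analytic in $z$. For $j=0,1$,
$$\int_JQw^0[h]\cdot\overline{Qw^j[\phi]}\,dt=P_2\nabla^2h:\nabla^2\bar\phi+P_1\nabla h\cdot\nabla\bar\phi+P_0h\bar\phi,\tag{2.4}$$
with
$$P_2=2\int_Ja_0a_j,\qquad P_1=\int_J(a_0'+b_0)(a_j'+b_j),$$
$$P_0=\int_J\Big(2b_0'b_j'+\lambda(b_0'-\varkappa_0^2a_0)(b_j'-\varkappa_j^2a_j)\Big).$$

The next lemma is where $\nu>0$ differs from $\nu=0$.

**Lemma 2.2.** *Let $\nu>0$.*

(a) *Some real linear combination $\tilde a$ of $1$ and $a_1$ satisfies $a_0\tilde a>0$ almost everywhere.*

(b) *$\int_Ja_0\ne0$.*

(c) *For $j=0,1$, the numbers $P_0,P_1,P_2$ do not all vanish.*

*Proof.* Both Lamb modes have $0<q<2$ and $p^2<q^2$. Also $p\ne0$, since $p=0$ forces $\sigma=0$ and then $c_L^2=2$. By (2.1) we may normalize so that $\beta\sin q\ell=q$ and $\alpha p\sin p\ell=\sigma$. With $S_p(t)=\sin pt/\sin p\ell$,
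$$a'=-\sigma S_p-q^2S_q,\qquad a'+b=2\sigma(S_q-S_p),\qquad b'-sa=-y\alpha\cos pt .$$
The ratio $S_p/S_q$ increases to $1$ on $(0,\ell)$, so $0<S_p<S_q$ there.

(a) Since $\sigma+q^2=z/2>0$, both $a_0$ and $a_1$ are strictly decreasing on $[0,\ell]$. If $a_0(t_0)=0$, take $\tilde a=a_1-a_1(t_0)$. If $a_0$ has no zero, take $\tilde a=\pm1$.

(b) The fast mode has $\sigma\ne0$, so $b_0'-sa_0$ has no zero. Integrating the in-plane equation
$$-(a'+b)'+2sa-\lambda(b'-sa)=za$$
over $J$ gives $2\sigma\int a_0=\lambda\int(b_0'-sa_0)\ne0$.

(c) If $\sigma\ne0$ for mode $j$, the integrand of $P_1$ has constant sign, so $P_1\ne0$. Otherwise $j=1$, and (2.1) gives $q=s=1$, $a_1=\cos t$, $b_1=\sin t$. Then
$$P_0-\varkappa_0^2P_2=2\int_J(b_0'-\varkappa_0^2a_0)\cos t\ne0.\qquad∎$$

## 3. The resolvent near the threshold

Fix a disc $\mathbb D$ centred at $0$ such that $f$ vanishes outside $\mathbb D\times J$. Let $\mathcal H$ be the $L^2$ space of symmetric tensor fields on $\mathbb D\times J$ with the parity of symmetric strains. Let $\chi$ denote restriction to $\mathbb D\times J$. Regarding $Q^*$ as a map $L^2\to(H^1)^*$, put
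$$B_f(z)=\chi Q(A_f-z)^{-1}Q^*\chi^*,\qquad\operatorname{Im}z>0 .$$
By the spectral theorem, $\langle B_f(z)v,v\rangle$ is the Cauchy transform of a non-negative measure, and $\|B_f(z)\|\le C/\operatorname{Im}z$ near $\Lambda$. The same formula defines $B_0(-1)$, and $0\le B_0(-1)\le I$. The resolvent identity gives
$$(I-fB_0)^{-1}=I+fB_f,\qquad B_f=B_0(I-fB_0)^{-1}.\tag{3.1}$$

A *Herglotz wave* of wave number $\varkappa$ is a function
$$h(x)=\int_{S^1}e^{i\varkappa\omega\cdot x}g(\omega)\,d\omega,\qquad g\in L^2(S^1).$$

**Lemma 3.1.** *We have $B_0(\Lambda-\zeta^2)=\zeta^{-1}X_0X_0^*+N(\zeta)$, where $N$ is holomorphic near $\zeta=0$, and the following hold.*

(a) *$X_0g$ is a fixed non-zero multiple of $\chi Qw^0[h]$, where $h$ is the Herglotz wave of wave number $\varkappa_0$ and density $g$.*

(b) *For real $\zeta$, $\operatorname{Im}N(\zeta)=Z_1Z_1^*+Z_2Z_2^*$. Here $Z_j=Z_j(\zeta)$ has the form described in (a), with $w_z^j$ and $\varkappa_j(z)$.*

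(c) *$N'(0)=-(X_1X_1^*+X_0X_2^*+X_2X_0^*)$ for some bounded operators $X_1,X_2$.*

(d) *$N(\zeta)-B_0(-1)$ is compact.*

*Proof.* From the direct integral for $A_0$, split off the three branches $\Lambda_j$ over thin annuli around $|\xi|=\varkappa_j$. The remaining operator has no spectrum near $\Lambda$. Its contribution is holomorphic in $z$ and self-adjoint for real $z$.

In polar coordinates, branch $j$ contributes
$$\int\frac{\mathcal X_j(\varkappa)\mathcal X_j(\varkappa)^*}{\Lambda_j(\varkappa)-z}\,d\varkappa .$$
The operators $\mathcal X_j(\varkappa):L^2(S^1)\to\mathcal H$ have the form described in (a). They are compact and analytic in $\varkappa$. For $j=1,2$, Plemelj's formula shows that the integral continues holomorphically in $z$ across the real axis, with imaginary part $\pi\mathcal X_j\mathcal X_j^*/|\Lambda_j'|$ evaluated at $\varkappa_j(z)$.

For $j=0$, use the analytic coordinate $\eta$ with $\Lambda_0=\Lambda+\eta^2$. The integral becomes
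$$\frac1\pi\int_{-\eta_0}^{\eta_0}\frac{\rho(\eta)}{\eta^2+\zeta^2}\,d\eta,$$
where $\rho$ is the even part of $X(\eta)X(\bar\eta)^*$ and $X(\eta)=\sum_i\eta^iX_i$. It equals
$$\frac{\rho(i\zeta)}\zeta-\frac{2\rho(i\zeta)}{\pi\zeta}\arctan\frac\zeta{\eta_0}+\frac1\pi\int_{-\eta_0}^{\eta_0}\frac{\rho(\eta)-\rho(i\zeta)}{\eta^2+\zeta^2}\,d\eta .$$
The last two terms are even and holomorphic in $\zeta$. All three are self-adjoint for real $\zeta$. This proves (a)–(c).

For (d), note that $\chi Q(A_0+1)^{-1}$ is compact on $L^2$. Indeed, if $g_n\rightharpoonup0$, then $u_n=(A_0+1)^{-1}g_n$ tends to $0$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Testing the equation with a cut-off times $u_n$ gives $\chi Qu_n\to0$. By the resolvent identity, $B_0(z)-B_0(-1)$ is compact for $\operatorname{Im}z>0$. Analytic continuation gives (d). ∎

The operator $I-fB_0(-1)$ is invertible. By (d), (3.1) and the analytic Fredholm theorem, $B_f$ continues meromorphically to a punctured disc in $\zeta$. Its poles, the resonances, are the points where $I-fB_0$ has a kernel.

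For $f\ge0$ we use instead
$$\mathcal F(\zeta)=I-\sqrt fB_0\sqrt f,\qquad\mathcal F^{-1}=I+\sqrt fB_f\sqrt f .$$
The multiplicity of a resonance is its multiplicity as a characteristic value of $\mathcal F$, that is, the order of the zero of a local determinant [7].

**Lemma 3.2.** *Let $\zeta\ne0$ be small, with $\zeta>0$ or $i\zeta>0$. Then $\zeta$ is a resonance if and only if $z=\Lambda-\zeta^2$ is an eigenvalue of $A_f$. For $f\ge0$ the multiplicities agree.*

*Proof.* Let $\mathsf P$ be the projection onto $\ker(A_f-z)$. The bound $\|B_f\|\le C/\operatorname{Im}z$ shows that a pole must be simple. By the spectral theorem,
$$-i\eta B_f(z+i\eta)\to(\chi Q\mathsf P)(\chi Q\mathsf P)^*\quad\text{strongly as }\eta\downarrow0 .$$
The map $u\mapsto fQu$ is injective on the eigenspace, because $A_0$ has no eigenvalues near $\Lambda$. So the residue of $B_f$ has rank equal to the dimension of the eigenspace. For $f\ge0$ the same holds for $\mathcal F^{-1}$. At a simple pole this rank is the multiplicity. ∎

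## 4. Herglotz waves and capacity

Let $f$ be a softening of $\Omega$. Put $Y_i=\sqrt fX_i$ and $K=Y_0Y_0^*$.

**Proposition 4.1.** *The operator $K$ has infinite rank, and its positive eigenvalues $\mu_1\ge\mu_2\ge\dots$ satisfy*
$$\ln\mu_k=-k\ln k+k\ln\big(e\varkappa_0\operatorname{Cap}\overline\Omega\big)+o(k).$$

We first treat scalar Herglotz waves of wave number $2$. Identify $\mathbb R^2$ with $\mathbb C$, write $x=re^{i\theta}$, and set
$$e_j(x)=J_j(2r)e^{ij\theta}=\sum_{l\ge0}\frac{(-\bar x)^l}{l!}\frac{x^{j+l}}{(j+l)!},\qquad j\in\mathbb Z.\tag{4.1}$$
Terms with $j+l<0$ are omitted. The Herglotz waves are the sums $h=\sum c_je_j$ with $\mathbf c=(c_j)\in\ell^2$, and $\|\mathbf c\|$ is a fixed multiple of the norm of the density.

Put $h_i=\sum_jc_je_{j-i}$. Then $|h_i|\le\|\mathbf c\|$, and Graf's addition formula reads $h(x+x')=\sum_ih_i(x)e_i(x')$. Orthogonality on a small disc therefore gives
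$$|h_i(x)|\le C_\rho^{|i|+1}\,|i|!\,\|h\|_{L^2(\{|x'-x|<\rho\})}.\tag{4.2}$$

**Lemma 4.2.** *Let $\Gamma\subset\mathbb C$ be compact, and let $0<\varepsilon<\operatorname{Cap}\Gamma$.*

(a) *For every bounded open $O\supset\Gamma$ and all large $n$, there is a subspace of $\ell^2$ of dimension $2n+1$ on which*
$$\|h\|_{L^2(O)}\ge(\operatorname{Cap}\Gamma-\varepsilon)^n\|\mathbf c\|/n!\,.$$

(b) *There is an open $O\supset\Gamma$ such that, for all large $n$, there is a subspace of codimension at most $2n+1$ on which*
$$\|h\|_{L^2(O)}\le(\operatorname{Cap}\Gamma+\varepsilon)^n\|\mathbf c\|/n!\,.$$

*Proof.* Let $m=\lceil n/\sqrt{\ln n}\,\rceil$. Then $m=o(n)$, while $C^n/m!\to0$ for every $C$. Shifting the index by $m$ will let us pass between Herglotz waves and holomorphic functions at a cost $e^{o(n)}$.

(a) Translations act unitarily on densities, so assume $0\in\Gamma$. Let $h=\sum_{|j|\le n}c_je_j$ with $\|h\|_{L^2(O)}=1$. By (4.2) at $x=0$, we have $|c_j|\le C^{|j|+1}|j|!$, and so $\|\mathbf c\|\le C^nn!$. From (4.1),
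$$g(x):=\sum_{j=m}^nc_j\frac{x^{j-m}}{(j-m)!}=\sum_{l\ge0}\frac{\bar x^l}{l!}\,h_{m-l}(x).$$
We estimate the last sum on $\Gamma$.

- By (4.2), the terms $l\le m$ contribute at most $C^mm!$.
- By (4.2) and $(l-m)!/l!\le1/m!$, the terms $m<l\le n+m$ contribute at most $C^n/m!$.
- By $|h_i|\le C^nn!$, the remaining terms contribute at most $C^n/m!$.

Thus $|g|\le C^mm!$ on $\Gamma$. Let $d=\operatorname{diam}\Gamma$ and fix $R>d$. Bernstein's lemma [13, §5.5] gives
$$|g(x)|\le C^mm!\,\Big(\frac{R+d}{\operatorname{Cap}\Gamma}\Big)^{n-m}\qquad(|x|=R).$$
For large $n$, the maximum of $i!R^{-i}$ over $0\le i\le n-m$ is attained at $i=n-m$. Cauchy's inequalities and $m!(n-m)!\le n!$ now give
$$|c_j|\le C^m\,n!\,\Big(\frac{1+d/R}{\operatorname{Cap}\Gamma}\Big)^{n-m}\qquad(m\le j\le n).$$
Applying this to $\bar h$ covers $j\le-m$. For $|j|<m$, the bound $|c_j|\le C^mm!$ is stronger. Taking $R$ large proves (a).

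(b) Choose a bounded open $O\supset\Gamma$ and a compact neighbourhood $\Gamma'$ of $\overline O$ with
$$\operatorname{Cap}\Gamma'<\gamma:=\operatorname{Cap}\Gamma+\varepsilon/2 .$$
Let $T$ be the monic Chebyshev polynomial of $\Gamma'$ of degree $n'=n+m+1$. For large $n$ we have $|T|\le\gamma^{n'}$ on $\Gamma'$ [13, §5.5]. The zeros of $T$ lie in a fixed disc $\mathbb D'\supset\Gamma'$ centred at $0$.

The function
$$\Phi(x)=\sum_{j>n}c_j\frac{x^{j+m}}{(j+m)!}$$
satisfies $|\Phi^{(n')}|\le C\|\mathbf c\|$ on $\mathbb D'$. Let $g$ be $\Phi$ minus its interpolation polynomial at the zeros of $T$. The Hermite–Genocchi formula gives
$$|g|\le C\|\mathbf c\|\,|T|/n'!\quad\text{on }\mathbb D' .$$
Write $g=\sum_{j\ge-m}\tilde c_jx^{j+m}/(j+m)!$, so that $\tilde c_j=c_j$ for $j>n$. By (4.1),
$$h^+:=\sum_{j\ge-m}\tilde c_je_j=\sum_{l\ge0}\frac{(-\bar x)^l}{l!}\,g^{(m-l)}(x),$$
where derivatives of negative order are iterated integrals from $0$.

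On $O$, Cauchy's inequalities bound the terms $l\le m$ by $C^mm!\,\gamma^{n'}\|\mathbf c\|/n'!$. The other terms contribute at most $C^n\|\mathbf c\|/n'!$. Since $n'!\ge n!\,m!$,
$$\sup_O|h^+|\le e^{o(n)}\gamma^n\|\mathbf c\|/n!\,.$$
Construct $h^-$ in the same way from the coefficients with $j<-n$. Then $h-h^+-h^-$ depends linearly on $\mathbf c$ and lies in $\operatorname{span}\{e_j:|j|\le n\}$. It therefore vanishes on a subspace of codimension at most $2n+1$. ∎

*Proof of Proposition 4.1.* We have $|Qw^0[h]|^2\ge2a_0^2|\nabla^2h|^2\ge\varkappa_0^4a_0^2|h|^2$. Since $a_0$ has finitely many zeros and $f\le1$, the function $\int_Jfa_0^2\,dt$ has a positive lower bound on each compact subset of $\Omega$. Together with interior elliptic estimates, this gives
$$c\|h\|_{L^2(O_1)}\le\|Y_0g\|\le C\|h\|_{L^2(O_2)}\qquad\text{for open sets }O_1\Subset\Omega\Subset O_2 .$$
Rescale $x$ by $\varkappa_0/2$, and apply Lemma 4.2, the min–max principle and Stirling's formula. For every compact $\Gamma\subset\Omega$ we get
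$$e\varkappa_0\operatorname{Cap}\Gamma\le\liminf k\mu_k^{1/k}\le\limsup k\mu_k^{1/k}\le e\varkappa_0\operatorname{Cap}\overline\Omega .$$

It remains to show that $\sup_\Gamma\operatorname{Cap}\Gamma=\operatorname{Cap}\overline\Omega$. Exhaust $\Omega$ by compact sets. Their Green functions with pole at infinity decrease to a subharmonic function that vanishes on $\Omega$. A connected set with more than one point is non-thin at every point of its closure [13, §3.8]. As $\Omega$ has finitely many components, the limit vanishes on $\overline\Omega$. It is therefore at most the Green function of $\overline\Omega$. Comparing the constants at infinity gives the claim. ∎

## 5. Proof of Theorem 1 and the Corollary

By Lemma 3.1,
$$\mathcal F(\zeta)=M(\zeta)-\zeta^{-1}K,\qquad M(\zeta)=I-\sqrt fN(\zeta)\sqrt f=M_0+\zeta M_1+\zeta^2M_2+\cdots.$$
Put $P=I-\sqrt fB_0(-1)\sqrt f$. We use four facts.

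1. $cI\le P\le I$, and $M(\zeta)-P$ is compact.
2. $\operatorname{Im}M_0\le0$, and $M_1=Y_1Y_1^*+Y_0Y_2^*+Y_2Y_0^*$.
3. On the ray $\arg\zeta=-\pi/4$, where $z=\Lambda+i|\zeta|^2$, we have $\|\mathcal F^{-1}\|\le C|\zeta|^{-2}$.
4. For $v\ne0$, we have $|\langle\mathcal Fv,v\rangle|\ge c_v|\zeta|^2$ on this ray.

For the last fact, write $\langle\mathcal Fv,v\rangle=\|v\|^2-\int(u-z)^{-1}d\mathsf m(u)$ with a measure $\mathsf m\ge0$. If $\mathsf m\ne0$, take imaginary parts.

### 5.1. The moduli

Put $\tau=\ln(1/|\zeta|)$, $\tau_k'=\ln(1/\mu_k)$ and $S_K(\tau)=\sum_k(\tau-\tau_k')_+$. Any sequence with $0\le\alpha_k\le Ce^{-ck}$ satisfies, as $\tau\to\infty$ and for fixed $b>0$,
$$\sum_k\min(1,\alpha_ke^\tau)=O(\tau),\qquad\sum_k\ln(1+b\alpha_ke^\tau)=\sum_k\ln_+(\alpha_ke^\tau)+O(\tau).\tag{5.1}$$

By fact 1 there is a finite-rank operator $C_0$ such that $L(\zeta)=M(\zeta)-C_0$ is as close to $P$ as we wish for small $\zeta$. We arrange that $\operatorname{Re}L^{-1}\ge1/2$ and that the numerical range of $L^{-1}$ lies in the sector $|\arg|\le\pi/8$. The zeros of
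$$d(\zeta)=\det(L^{-1}\mathcal F)=\det\big(I+L^{-1}C_0-\zeta^{-1}L^{-1}K\big)$$
are the resonances, with their multiplicities.

*Upper bound.* The inequality $|\det(I+A+B)|\le\det(I+|A|)\det(I+|B|)$ for trace class operators [16] and (5.1) give
$$\ln|d(\zeta)|\le S_K(\tau)+O(\tau).\tag{5.2}$$

*Lower bound on the ray.* Let $d_1=\det(I-\zeta^{-1}L^{-1}K)$. Then $d_1=d\cdot\det(I-\mathcal F^{-1}C_0)$, so fact 3 gives $\ln|d|\ge\ln|d_1|-O(\tau)$.

The non-zero eigenvalues $\gamma_j$ of $L^{-1}K$ are those of $H=K^{1/2}L^{-1}K^{1/2}$. Hence $|\arg\gamma_j|\le\pi/8$. By Weyl's inequality and Proposition 4.1, $|\gamma_j|\le Ce^{-cj}$. On the ray,
$$\ln|1-\gamma_j/\zeta|\ge\ln(1+|\gamma_j|e^\tau)-C\min(1,|\gamma_j|e^\tau).$$
Since $\operatorname{Re}H\ge K/2$, we also have
$$\prod_j(1+|\gamma_j|e^\tau)\ge|\det(I+e^\tau H)|\ge\det(I+e^\tau\operatorname{Re}H)\ge\det(I+e^\tau K/2).$$
By (5.1),
$$\ln|d(\zeta)|\ge S_K(\tau)-O(\tau)\qquad(\arg\zeta=-\pi/4).\tag{5.3}$$

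*The zeros.* Put $\tau_k=\ln(1/|\zeta_k|)$ and $S_d(\tau)=\sum_k(\tau-\tau_k)_+$. By Jensen's formula for an annulus, the mean of $\ln|d|$ over $|\zeta|=e^{-\tau}$ is $S_d(\tau)+O(\tau)$. So (5.2) gives
$$S_d\le S_K+O(\tau)=O(\tau^2).$$
Taking $\tau=2\tau_k$ shows that $\tau_k\ge ck$.

The function $u=\ln|d|-\sum_k\ln|1-\zeta_k/\zeta|$ is harmonic in a punctured disc. Both $\ln|d|$ and the sum are bounded above by $O(\tau^2)$, and their circular means are at least $-O(\tau)$. So the circular means of $|u|$ are $O(\tau^2)$. The Fourier expansion of $u$ therefore contains no negative powers of $|\zeta|$, and $u=O(\tau)$.

By (5.1), $\ln|d|\le S_d+O(\tau)$ everywhere. Comparing with (5.3), we find an integer $C$ such that
$$|S_d(\tau)-S_K(\tau)|\le C\tau\qquad\text{for large }\tau.\tag{5.4}$$
Since $S_K(\tau)/\tau\to\infty$, there are infinitely many resonances.

Let $\Sigma_k=\tau_1+\dots+\tau_k=\max_\tau(k\tau-S_d(\tau))$, and define $\Sigma_k'$ in the same way from the $\tau_k'$. By (5.4), $\Sigma'_{k-C}\le\Sigma_k\le\Sigma'_{k+C}$ for large $k$. With $l=\lfloor\sqrt k\rfloor$,
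$$(l-2C)\,\tau'_{k-l}\le\Sigma_k-\Sigma_{k-l}\le l\,\tau_k\le\Sigma_{k+l}-\Sigma_k\le(l+2C)\,\tau'_{k+l+C}.$$
By Proposition 4.1 this gives $\tau_k=\tau_k'+o(k)$, which is (1.1).

### 5.2. The arguments

Let $\Pi$ be the orthogonal projection onto $\ker K=\ker Y_0^*$, and let
$$\mathcal N=\{v\in\ker K:\Pi M_0v=0\}.$$
By fact 1, $\mathcal N$ is finite-dimensional. For $v\in\mathcal N$ we have $\langle M_0v,v\rangle=0$. Since $\operatorname{Im}M_0\le0$, this implies
$$(\operatorname{Im}M_0)v=0,\qquad M_0v=M_0^*v\qquad(v\in\mathcal N).\tag{5.5}$$

**Lemma 5.1.** *Let $\zeta_n\to0$, $\|v_n\|=1$ and $\mathcal F(\zeta_n)v_n=0$. Write $v_n=v_n^0+v_n^\perp$ with $v_n^0\in\mathcal N$ and $v_n^\perp\perp\mathcal N$. Then:*

(a) *$|\zeta_n|=o(\|v_n^\perp\|)$;*

(b) *the vectors $\hat v_n=v_n^\perp/\|v_n^\perp\|$ satisfy $\hat v_n\rightharpoonup0$ and $\Pi P\hat v_n\to0$;*

(c) *$\arg\zeta_n\to0$.*

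*Proof.* We drop the index $n$. Pairing the equation with $v^0$ and with $v^\perp$ gives
$$\langle Mv^\perp,v^0\rangle=-\zeta\|Y_1^*v^0\|^2+O(|\zeta|^2),$$
$$\langle Mv^0,v^\perp\rangle+\langle Mv^\perp,v^\perp\rangle=\zeta^{-1}\|Y_0^*v^\perp\|^2 .$$
By (5.5), $\langle Mv^0,v^\perp\rangle=\overline{\langle Mv^\perp,v^0\rangle}+O(|\zeta|\|v^\perp\|)$. Hence
$$\frac{\bar\zeta}{|\zeta|}\Big(|\zeta|\,\|Y_1^*v^0\|^2+\frac{\|Y_0^*v^\perp\|^2}{|\zeta|}\Big)=\langle Mv^\perp,v^\perp\rangle+O\big(|\zeta|^2+|\zeta|\|v^\perp\|\big).\tag{5.6}$$

(a) Suppose that $\|v^\perp\|=O(|\zeta|)$ along a subsequence. We may assume that $v\to v_\infty\in\mathcal N$ with $\|v_\infty\|=1$. By (5.6), $Y_1^*v_\infty=0$ and $\|Y_0^*v\|=O(|\zeta|^{3/2})$. Then $Mv=\zeta^{-1}Y_0Y_0^*v\to0$, so $M_0^*v_\infty=M_0v_\infty=0$. By fact 2,
$$0=\langle\mathcal Fv,v_\infty\rangle=\zeta\langle Y_0^*v,Y_2^*v_\infty\rangle+\zeta^2\langle M_2v,v_\infty\rangle+O(|\zeta|^3).$$
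Dividing by $\zeta^2$ gives $\langle M_2v_\infty,v_\infty\rangle=0$. Thus $\langle\mathcal F(\zeta)v_\infty,v_\infty\rangle=O(|\zeta|^3)$ for all small $\zeta$. This contradicts fact 4.

(b) By (a) and (5.6), $Y_0^*\hat v\to0$. Also $\Pi Mv^\perp=-\Pi Mv^0=O(|\zeta|)$, so $\Pi M_0\hat v\to0$. Every weak limit point of $\hat v$ therefore lies in $\mathcal N\cap\mathcal N^\perp=\{0\}$. Since $M_0-P$ is compact, (b) follows.

(c) Divide (5.6) by $\|v^\perp\|^2$. The right side becomes $\langle P\hat v,\hat v\rangle+o(1)$, and $\langle P\hat v,\hat v\rangle\ge c$. So $\bar\zeta/|\zeta|\to1$. ∎

This completes the proof of Theorem 1.

*Proof of the Corollary.* For $\nu=0$ and $f=f(x)$, both $A_f$ and $\mathcal F$ split into a part for $t$-independent in-plane displacements and a complementary part [4, §3].

The first part of $\mathcal F$ is holomorphic at $\zeta=0$, so it has no resonances in a small punctured disc. The second part of $A_f$ has essential spectrum $[\Lambda,\infty)$. Its continued resolvent is its true resolvent on the whole half-disc $\operatorname{Re}\zeta>0$, so its resonances there are its eigenvalues. By Theorem 1, all but finitely many $\zeta_k$ lie in this half-disc. A finite shift of the index does not affect (1.1). ∎

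## 6. Proof of Theorem 2

By Lemmas 3.2 and 5.1(c), it suffices to exclude a sequence of real resonances $\zeta_n\downarrow0$. Suppose there is one, and use the notation of Lemma 5.1. We show that the corresponding states cannot be orthogonal to both open channels.

Let $\mathcal S(s)=\{\phi\in H^2(\Omega):(\Delta+s)\phi=0\}$. Let $\mathcal E_s$ be the outgoing fundamental solution of $\Delta+s$, and the logarithmic one for $s=0$. We need three preliminary facts.

**(i) Herglotz waves are dense in $\mathcal S(s)$ for $s>0$.** A functional on $H^2(\Omega)$ is a distribution $\Psi\in H^{-2}(\mathbb R^2)$ supported in $\overline\Omega$. Suppose it annihilates all Herglotz waves. Then $u=\mathcal E_s*\Psi\in L^2_{\rm loc}$ vanishes near infinity by Graf's formula, and hence on the connected set $\mathbb R^2\setminus\overline\Omega$. For an $H^2$ extension of any $\phi\in\mathcal S(s)$ we get $\Psi(\phi)=\int_\Omega u\,(\Delta+s)\phi=0$.

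**(ii) Change of wave number.** If $\phi\in\mathcal S(s)$, then $\phi'=\phi-(s'-s)\,\mathcal E_{s'}*(1_\Omega\phi)$ lies in $\mathcal S(s')$, and
$$\|\phi'-\phi\|_{H^2(\Omega)}\le C|s'-s|\,\|\phi\|_{L^2(\Omega)}.$$
This holds for $s'=0$, and locally uniformly for $s'>0$.

**(iii) $P^{-1}$ commutes modulo compact operators with continuous even functions of $t$.** By approximation it suffices to treat a smooth function. Extend it to a smooth function $\vartheta$ on $\overline G$ with compact support. The commutator $[Q,\vartheta]$ has order zero, so it is compact from $H^1$ to $L^2$. By duality $[Q^*,\vartheta]$ is compact from $L^2$ to $(H^1)^*$. Hence $[A_0,\vartheta]:H^1\to(H^1)^*$ is compact, and so is $[B_0(-1),\vartheta]$. The claim follows.

*Step 1: orthogonality to the open channels.* Taking the imaginary part of $\langle\mathcal F(\zeta_n)v_n,v_n\rangle=0$ gives $Z_j(\zeta_n)^*\sqrt fv_n=0$ for $j=1,2$. By (5.5), $Z_j(0)^*\sqrt fv_n^0=0$ as well. By (i), these orthogonality relations extend from Herglotz waves to $\mathcal S(\varkappa_j(z_n)^2)$ and $\mathcal S(\varkappa_j^2)$ respectively, where $z_n=\Lambda-\zeta_n^2$.

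Let $\phi_n$ be a bounded sequence in $\mathcal S(\varkappa_j^2)$. By (ii), $\langle v_n^\perp,\sqrt fQw^j[\phi_n]\rangle=O(\zeta_n^2)$. Lemma 5.1(a) then gives
$$\langle\hat v_n,\sqrt fQw^j[\phi_n]\rangle\to0\qquad(j=1,2).\tag{6.1}$$

*Step 2: the form of $\hat v_n$.* By Lemma 5.1(b) there are Herglotz waves $h_n$ of wave number $\varkappa_0$ with
$$P\hat v_n=\sqrt fQw^0[h_n]+o(1).$$
Since $f\ge c$ on $\Omega\times J$, the norm $\|\sqrt fQw^0[h]\|$ is equivalent to $\|h\|_{H^2(\Omega)}$ on $\mathcal S(\varkappa_0^2)$. Hence $h_n\rightharpoonup0$ in $H^2(\Omega)$, $h_n\to0$ in $H^1(\Omega)$, and $\|\nabla^2h_n\|_{L^2(\Omega)}\ge c$ for large $n$.

Put $g_n=\sqrt f\,Q(\nabla h_n,0)$. Then $g_n\rightharpoonup0$ and
$$\hat v_n=P^{-1}a_0g_n+o(1).\tag{6.2}$$

*Step 3: test waves.* By (ii) there are $\phi_n\in\mathcal S(\varkappa_1^2)$ with $\phi_n-h_n\to0$ in $H^2$. They satisfy $\sqrt fQw^1[\phi_n]=a_1g_n+o(1)$.

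Likewise there are harmonic $h_n'$ with $h_n'-h_n\to0$ in $H^2$. Since $\Omega$ is simply connected, $\nabla h_n'=\nabla^\perp\tilde h_n$ for harmonic functions $\tilde h_n$ of mean zero. By Poincaré's inequality, $\tilde h_n\to0$ in $L^2$. Applying (ii) to $\tilde h_n$ gives a bounded sequence $\psi_n\in\mathcal S(\varkappa_2^2)$ with $\sqrt fQw^2[\psi_n]=g_n+o(1)$.

Let $\tilde a$ be the function from Lemma 2.2(a). By (6.1), $\langle\hat v_n,\tilde ag_n\rangle\to0$. On the other hand, put $\vartheta=(a_0\tilde a)^{1/2}$. By (6.2) and (iii),
$$\langle\hat v_n,\tilde ag_n\rangle=\langle P^{-1}\vartheta g_n,\vartheta g_n\rangle+o(1),$$
and
$$\langle P^{-1}\vartheta g_n,\vartheta g_n\rangle\ge\|\vartheta g_n\|^2\ge c\,\|\nabla^2h_n\|_{L^2(\Omega)}^2\int_Ja_0\tilde a\,dt .$$
The right side is bounded away from zero. This contradiction proves Theorem 2. ∎

## 7. Proof of Theorem 3

In each angular momentum, an eigenvalue can be produced by solving three real equations. We solve them along a sparse sequence of angular momenta, using one thin ring for each. We take $\mathbb D$ to be the unit disc, and assume that $\varepsilon<1$ and $\varepsilon\|N(\zeta)\|\le1/2$ for small $\zeta$.

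### 7.1. The three equations

Let $n\ge2$ and $z=\Lambda-\zeta^2$, with $\zeta\ge0$ small. Put
$$h_n^j=n!\,(2/\varkappa_j)^nJ_n(\varkappa_jr)e^{in\theta}=r^ne^{in\theta}\sum_{l\ge0}\frac{(-\varkappa_j^2r^2/4)^l}{l!\,(n+1)\cdots(n+l)},\tag{7.1}$$
where $\varkappa_j=\varkappa_j(z)$ for $j=1,2$. Define
$$x_n^0=\chi Qw^0[h_n^0],\qquad x_n^1(\zeta)=\chi Qw_z^1[h_n^1],\qquad x_n^2(\zeta)=i\chi Qw_z^2[h_n^2].$$
These fields satisfy $|x_n^j|\le Cn^2r^{n-2}$ pointwise.

For radial $f$, all our operators preserve the subspace $\mathcal H_n\subset\mathcal H$ of angular momentum $n$. On $\mathcal H_n$ we have $X_0X_0^*=\gamma_n\langle\cdot,x_n^0\rangle x_n^0$ with $\gamma_n>0$. Similarly, $Z_jZ_j^*$ is a multiple of $\langle\cdot,x_n^j\rangle x_n^j$.

Let $N_R=\operatorname{Re}N(\zeta)$. For real radial $f$ with $\|f\|_\infty\le\varepsilon$, put $T=(I-fN_R)^{-1}f$ and
$$\Phi_n(f,\zeta)=\Big(\langle Tx_n^0,x_n^0\rangle-\zeta/\gamma_n,\ \ \langle Tx_n^0,x_n^1\rangle,\ \ \langle Tx_n^0,x_n^2\rangle\Big).$$
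This vector is real. Indeed, complex conjugation composed with the reflection $x_2\mapsto-x_2$ is antiunitary, fixes each $x_n^j$, and commutes with $f$ and $N_R$. For fixed $n$, the map $\Phi_n$ is Lipschitz in $(f,\zeta)$, with the sup norm on $f$.

Suppose that $\zeta>0$ and $\Phi_n(f,\zeta)=0$. Then $v=Tx_n^0$ is non-zero and satisfies
$$v=fN_Rv+fx_n^0,\qquad(\operatorname{Im}N)v=0,\qquad\zeta^{-1}X_0X_0^*v=x_n^0 .$$
So $v=fB_0v$. By Lemma 3.2,
$$\Phi_n(f,\zeta)=0,\ \ \zeta>0\quad\Longrightarrow\quad\Lambda-\zeta^2\text{ is an eigenvalue of }A_f.\tag{7.2}$$

At $\zeta=0$, define the real radial functions $W_n^j(r)=\int_Jx_n^0\cdot\overline{x_n^j}\,dt$. The same formulas define them on all of $\mathbb R^2$. Since $T=f+fN_R(I-fN_R)^{-1}f$,
$$\Big|\Phi_n^j(f,0)-\int fW_n^j\,dx\Big|\le C\|fx_n^0\|\,\|fx_n^j\|\qquad(j=0,1,2),\tag{7.3}$$
with $C$ independent of $n$.

### 7.2. Quantitative independence

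Write $W_n^j=r^{2n-4}V_n^j$. By (7.1), $V_n^j$ is an entire function of $r$, and it is $O(n^4)$ on compact sets. Its Taylor coefficients are rational functions of $n$ with no poles at $n\ge2$.

**Lemma 7.1.** *Let $\varphi\ge0$ be a non-zero smooth radial function supported in an annulus in $\mathbb D$. For large $n$, the matrix $\mathsf G_n=\big(\int\varphi V_n^jV_n^l\,dx\big)_{j,l=0}^2$ is invertible, and $\|\mathsf G_n^{-1}\|\le n^C$.*

*Proof.* We first show that $W_n^0,W_n^1,W_n^2$ are linearly independent. Write $h_n^0$ and $h_n^j$ as superpositions of plane waves, and let $\vartheta$ be the angle between the two wave vectors. Averaging over simultaneous rotations gives
$$W_n^j(r)=\int_0^\pi J_0\big(r\rho_j(\vartheta)\big)\,g_j(\vartheta)\,d\vartheta,\qquad\rho_j^2=\varkappa_0^2+\varkappa_j^2-2\varkappa_0\varkappa_j\cos\vartheta .$$
Up to non-zero constant factors, (2.4) gives
$$g_j=\big(P_2\varkappa_0^2\varkappa_j^2\cos^2\vartheta+P_1\varkappa_0\varkappa_j\cos\vartheta+P_0\big)\cos n\vartheta\qquad(j=0,1).$$
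For $j=2$, the right side of (2.4) is replaced by $2\big(\int_Ja_0\big)\nabla^2h:\nabla\nabla^\perp\bar\phi$, which gives
$$g_2=\Big(\int_Ja_0\Big)\sin2\vartheta\,\sin n\vartheta .$$

By Lemma 2.2(b) and (c), each $g_j$ is a non-zero trigonometric polynomial. The function $\rho_j$ is strictly increasing. Hence the support of the planar Fourier transform of $W_n^j$ has outer radius exactly $\varkappa_0+\varkappa_j$. These three radii are distinct, which proves independence.

Consequently some $3\times3$ minor of the matrix of Taylor coefficients of the $V_n^j$ is a non-zero rational function of $n$. Let $V=\sum_j\beta_jV_n^j$ with $|\beta|=1$. Cramer's rule and Cauchy's inequalities give $\max_{|r|\le1}|V|\ge n^{-C}$ for large $n$, where $r$ is complex.

Let $I$ be a closed interval on which $\varphi>0$. Since $|V|\le Cn^4$ for $|r|\le2$, the two-constants theorem gives $\max_I|V|\ge n^{-C}$ with a larger $C$. Finally $|V'|\le Cn^4$ on $I$, so $\int\varphi|V|^2dx\ge n^{-C}$ after enlarging $C$ again. ∎

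### 7.3. The construction

Choose radii $0<r_1<r_2<\dots<\varepsilon/2$. Choose non-zero smooth radial functions $\varphi_i\ge0$ supported in $r_{2i}<r<r_{2i+1}$. We select integers $n_i$ and numbers $\delta_i>0$ inductively.

At step $i$, form $\mathsf G_n$ with $\varphi_i$, and put $\varepsilon_{i,n}=(r_{2i-1}r_{2i})^n$. For $\beta\in\mathbb R^3$ with $|\beta|\le\varepsilon_{i,n}$, define
$$f_{i,\beta}=r^{4-2n}\varphi_i\sum_l(\mathsf G_n^{-1}\beta)_l\,V_n^l .$$
Then $\int f_{i,\beta}W_n^j\,dx=\beta_j$. By Lemma 7.1, for large $n$ and with $C$ depending on $i$,
$$\|f_{i,\beta}\|_{C^{m+i}}\le n^C(r_{2i-1}/r_{2i})^n,\qquad\|f_{i,\beta}\,x_n^j\|\le n^Cr_{2i-1}^n .$$
If $g$ is radial, bounded by $\varepsilon$ and supported in $r\le r_{2i-1}$, then
$$\|gx_n^j\|\le n^Cr_{2i-1}^n,\qquad\Big|\int gW_n^j\,dx\Big|\le n^Cr_{2i-1}^{2n}.$$
So (7.3) gives
$$|\Phi_n(g+f_{i,\beta},0)-\beta|\le n^Cr_{2i-1}^{2n}=o(\varepsilon_{i,n})\qquad(n\to\infty).$$

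Choose $n=n_i>n_{i-1}$ so large that, with $\varepsilon_i=\varepsilon_{i,n_i}$,
$$\|f_{i,\beta}\|_{C^{m+i}}\le2^{-i}\min(\varepsilon,\delta_1,\dots,\delta_{i-1}),\qquad|\Phi_{n_i}(g+f_{i,\beta},0)-\beta|\le\varepsilon_i/2\tag{7.4}$$
for all such $g$ and $\beta$. Then choose $\delta_i$ so small that changing $f$ by at most $\delta_i$ in sup norm, and $\zeta$ by at most $\delta_i$, changes $\Phi_{n_i}$ by at most $\varepsilon_i/2$. This completes the induction.

Now let $0<\zeta_i\le\delta_i$ be given. The set
$$\mathcal B=\prod_i\{\beta^{(i)}\in\mathbb R^3:|\beta^{(i)}|\le\varepsilon_i\}$$
is convex and compact in the product topology. For $\boldsymbol\beta\in\mathcal B$ put $f_{\boldsymbol\beta}=\sum_if_{i,\beta^{(i)}}$. By (7.4), this function is smooth, is supported in $r\le\varepsilon/2$, and has $C^m$ norm at most $\varepsilon$. It depends continuously on $\boldsymbol\beta$ in sup norm.

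The rings after the $i$-th contribute at most $\delta_i$ in sup norm. By (7.4) and the choice of $\delta_i$,
$$\big|\beta^{(i)}-\Phi_{n_i}(f_{\boldsymbol\beta},\zeta_i)\big|\le\varepsilon_i\qquad\text{for all }i .$$
Thus $\boldsymbol\beta\mapsto\big(\beta^{(i)}-\Phi_{n_i}(f_{\boldsymbol\beta},\zeta_i)\big)_i$ is a continuous map of $\mathcal B$ into itself. By the Schauder–Tychonoff theorem it has a fixed point. At this point $\Phi_{n_i}(f_{\boldsymbol\beta},\zeta_i)=0$ for every $i$, and (7.2) proves Theorem 3. ∎
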